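\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\z}{{\bf z}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}}

\begin{document}

\title[Singular $1$--Laplacian problems with nonnegative data]{The $1$--Laplacian with a singular lower order term\\ and an arbitrary nonnegative datum}
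\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta_1u=f/u^\gamma$, with $\gamma>0$ and $f\ge0$, in a bounded Lipschitz domain. For data vanishing on a set of positive measure, existence was known for a weakened equation containing the factor $\chi_{\{u>0\}}$. We prove that the equation itself is solvable if and only if $f$ is integrable outside sets of arbitrarily small perimeter, and we characterize solvability for general singular nonlinearities as well. If $f\in L^q$ for some $q>1$, the limit of the $p$--Laplacian fluxes solves the full equation; this can fail for $q=1$. Solutions are unique on $\{f>0\}$. They are unique everywhere if $f$ is bounded and continuous and the domain is mean convex. In general, even for bounded $f$, the solutions of the $p$--Laplacian problems need not converge as $p\to1$.
\end{abstract}

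\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary. The subject of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\displaystyle-\Div\Big(\frac{Du}{|Du|}\Big)=h(u)f&\hbox{in }\Omega\,,\\[3mm]
u=0&\hbox{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
where $f:\Omega\to[0,\infty)$ is measurable, $f\not\equiv0$, and $h:(0,\infty)\to(0,\infty)$ is continuous with $h(0^+)=\infty$. The model is $h(s)=s^{-\gamma}$, $\gamma>0$.

For $p>1$ the model problem reads
\begin{equation}\label{Pp}
-\Delta_pu=\frac f{u^\gamma}\quad\hbox{in }\Omega\,,\qquad u=0\quad\hbox{on }\partial\Omega\,.
\end{equation}
It was studied for $p=2$ by Crandall, Rabinowitz and Tartar \cite{CRT}, Lazer and McKenna \cite{LM} and Boccardo and Orsina \cite{BO}, and for general $p$ by De Cave \cite{DC} and Canino, Sciunzi and Trombetta \cite{CST}. For $p=1$ one follows Andreu, Ballester, Caselles and Maz\'on \cite{ABCM} and replaces $Du/|Du|$ by a field $\z$ with $\|\z\|_\infty\le1$ whose Anzellotti pairing with $Du$ equals $|Du|$. If $h\equiv1$, this is possible only for small data (see \cite{MST}).

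De Cicco, Giachetti and Segura de Le\'on \cite[Theorem 4.5]{DGS} found that the singular term removes the smallness condition. For $0<\gamma\le1$ and $0\le f\in L^N(\Omega)$, they obtained a pair $(u,\z)$ as a limit, along a subsequence, of the solutions $u_p$ of \eqref{Pp} and of their fluxes $|\nabla u_p|^{p-2}\nabla u_p$. If $f>0$ a.e., they proved that $-\Div\z=f/u^\gamma$ and that the solution is unique. For $f\ge0$ they proved the weaker statement
\begin{equation}\label{weak}
-\chi^*_{\{u>0\}}\Div\z=\frac f{u^\gamma}\in L^1_{\rm loc}(\Omega)\,,
\end{equation}
where $\Div\z$ is a locally finite measure. The result was extended to general $h$ and $f\in L^{N,\infty}(\Omega)$ by De Cicco, Giachetti, Oliva and Petitta \cite{DGOP}, and to $f\in L^1(\Omega)$, for $h$ vanishing at infinity, by Latorre, Oliva, Petitta and Segura de Le\'on \cite{LOPS}. Optimal global $BV$ regularity is due to Mart\'inez Aparicio, Oliva and Petitta \cite{MOP}. For singular $h$ and merely nonnegative $f$, the formulation \eqref{weak} has remained in use: see \cite[Definition 6.1]{DGOP}, \cite[Definition 4.1]{MOP} and the recent \cite[Definition 3.1]{OCP}. It does not determine $u$ even on $\{f>0\}$ \cite[Example 6.3]{DGS}.

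We show that the equation need not be weakened, and we find all the data for which it can be solved. In the model case, our main result (Theorem \ref{main}) says that, for every $\gamma>0$,
\begin{quote}
\emph{there is a solution with $-\Div\z=f/u^\gamma\in L^1(\Omega)$ if and only if $f$ is integrable outside sets of arbitrarily small perimeter.}
\end{quote}
This class contains $L^1(\Omega)$ and also, for instance, $|x|^{-\alpha}$ for every $\alpha>0$, so the result goes beyond the earlier ones for positive data too. Theorem \ref{main} gives a necessary and sufficient condition for every $h$ as above, with no assumption of monotonicity or growth.

Theorem \ref{limit} concerns the limit $p\to1$. Every limit of $(u_p)$ is a solution in the full sense. If $f\in L^q(\Omega)$ for some $q>1$, then $f/u_p^\gamma$ converges strongly in $L^1_{\rm loc}(\Omega)$. In particular, the very pair $(u,\z)$ constructed in \cite{DGS} satisfies $-\Div\z=f/u^\gamma$. The range $q>1$ is optimal (Theorem \ref{defect}).

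The full equation determines $u$ on $\{f>0\}$ (Theorem \ref{uniq1}). It determines $u$ everywhere if $f$ is bounded and continuous and $\Omega$ is mean convex (Theorem \ref{uniq2}); then the whole family $(u_p)$ converges. Neither continuity nor mean convexity can be dropped from this uniqueness result. One might still expect the limit $p\to1$ to select one solution in all cases. This is false, even when $f$ is a characteristic function (Theorem \ref{nonconv}).

Our method is to restate \eqref{P} in terms of level sets, with no reference to $\z$. For $f\equiv1$ and convex $\Omega$, a description of the solution by the variational mean curvature of Barozzi, Gonzalez and Tamanini \cite{BGT} is known (see \cite{DGOP,GPS}). The use of tight sets is borrowed from submodular optimization (see \cite{Fu}). To exclude concentration of $f/u_p^\gamma$ we split the domain according to the size of $u_p^{p-1}$, a scale familiar from Moser's work \cite{Mo} on the inverse mean curvature flow.

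Section 2 contains the tools from the theory of $BV$ functions, and Section 3 the estimates for \eqref{Pp}. Existence and the limit $p\to1$ are treated in Section 4, and uniqueness in Section 5. The counterexamples are in Section 6.

\section{Preliminaries}

All sets and functions are measurable, and functions on $\Omega$ are extended by zero. We write $T_k(s)=\min\{s,k\}$ for $s\ge0$, and $P(E)$ for the perimeter of $E$ in $\R^N$. We set $h(0)=\infty$, and $h(u)f=0$ wherever $f=0$.

\subsection{The energy space and Green's formula}
On $BV(\Omega)$ we use the norm
\[
\|v\|_{BV}=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\HH^{N-1}=|D(v\chi_\Omega)|(\R^N)\,,
\]
which is lower semicontinuous in $L^1(\Omega)$. For $v\ge0$, the coarea formula reads $\|v\|_{BV}=\int_0^\infty P(\{v>t\})\,dt$. We also recall that
\begin{equation}\label{sub}
P(E\cup F)+P(E\cap F)\le P(E)+P(F)\,.
\end{equation}
For these facts see \cite{AFP}.

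Let $\DM(\Omega)$ be the space of bounded vector fields whose divergence is a finite measure. Take $\z\in\DM(\Omega)$ with $\|\z\|_\infty\le1$ and $v\in BV(\Omega)\cap L^\infty(\Omega)$, and assume that $\Div\z\in L^1(\Omega)$ or that $v$ is continuous. Anzellotti \cite{An} defines a measure $(\z,Dv)$ and a normal trace $[\z,\nu]$ such that $|(\z,Dv)|\le|Dv|$, $|[\z,\nu]|\le1$ and
\[
-\int_\Omega v\Div\z=\int_\Omega(\z,Dv)-\int_{\partial\Omega}v[\z,\nu]\,d\HH^{N-1}\,.
\]
Thus, if $v\ge0$,
\begin{equation}\label{green}
-\int_\Omega v\Div\z\le\|v\|_{BV}\,,
\end{equation}
with equality if and only if $(\z,Dv)=|Dv|$ in $\Omega$ and $v(1+[\z,\nu])=0$ on $\partial\Omega$.

Since $\partial\Omega$ is Lipschitz, there are nonnegative $\varphi_n\in C_0^\infty(\Omega)$ with $\varphi_n\to1$ pointwise and $\|\nabla\varphi_n\|_1$ bounded. Testing with them shows that every bounded field with $-\Div\z\ge0$ belongs to $\DM(\Omega)$.

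\subsection{Tight sets}

\begin{Lemma}\label{K}
For $g:\Omega\to[0,\infty]$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\int_Eg\le P(E)$ for every $E\subset\Omega$;
\item $\int_\Omega g|\varphi|\le\int_\Omega|\nabla\varphi|$ for every $\varphi\in C_0^\infty(\Omega)$;
\item $g\in L^1(\Omega)$ and $g=-\Div\z$ for some $\z$ with $\|\z\|_\infty\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The coarea formula gives (i)$\Rightarrow$(ii). If (ii) holds, then $\nabla\varphi\mapsto\int g\varphi$ is a functional of norm at most $1$ on a subspace of $L^1(\Omega;\R^N)$. The Hahn--Banach theorem provides $\z$, and $g\in L^1(\Omega)$ by the preceding remark. Finally, \eqref{green} with $v=\chi_E$ gives (iii)$\Rightarrow$(i).
\end{proof}

We denote by $\K$ the class of these functions. By Fatou's lemma it is closed under a.e. convergence. Given $g\in\K$, we call $E\subset\Omega$ \emph{$g$--tight} if $\int_Eg=P(E)$.

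\begin{Lemma}\label{tight}
Finite unions, finite intersections and limits in measure of $g$--tight sets are $g$--tight.
\end{Lemma}

\begin{proof}
The function $E\mapsto P(E)-\int_Eg$ is nonnegative and lower semicontinuous, and it satisfies the inequality \eqref{sub}.
\end{proof}

\subsection{Approximation of a set from outside}
The next lemma is a variant of the one--sided approximation in \cite{CDLP}. We prove it by the usual boxing argument. A set $U$ is called \emph{$\delta$--thin} if it is a countable union of balls with radii $s_i\le\delta$ such that $\sum_is_i^{N-1}\le\delta$.

\begin{Lemma}\label{cover}
Let $E\subset\Omega$ have finite perimeter and let $\delta>0$. There are a $\delta$--thin set $U$ and a Lipschitz function $\psi:\Omega\to[0,1]$ such that $\psi=1$ a.e. in $E\setminus U$ and $\|\psi\|_{BV}\le P(E)+\delta$.
\end{Lemma}

\begin{proof}
Put $\theta_r(x)=|E\cap B_r(x)|/|B_r|$ for $x\in\R^N$, $c=2^{-N}/3$, and
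\[
\psi_r=\min\{1,\theta_{2r}/c\}\,,\qquad\tilde\psi_r=(\theta_{2r}-c)^+/(1-c)\,.
\]
Both functions tend to $\chi_E$ in $L^1(\R^N)$ as $r\to0$, and
\[
c\int_{\R^N}|\nabla\psi_r|+(1-c)\int_{\R^N}|\nabla\tilde\psi_r|=\int_{\R^N}|\nabla\theta_{2r}|\le P(E)\,.
\]
By lower semicontinuity, $\int_{\R^N}|\nabla\psi_r|\to P(E)$. From \eqref{sub} and the coarea formula,
\[
\|\psi_r\chi_\Omega\|_{BV}+|D\max\{\psi_r,\chi_\Omega\}|(\R^N)\le\int_{\R^N}|\nabla\psi_r|+P(\Omega)\,.
\]
Since $\max\{\psi_r,\chi_\Omega\}\to\chi_\Omega$, it follows that $\limsup_{r\to0}\|\psi_r\chi_\Omega\|_{BV}\le P(E)$.

Let $Z_r=\{\theta_r<1/3\}$. As $\theta_r\to1/2$ on the reduced boundary of $E$, we have $|D\chi_E|(Z_r)\to0$. Let $x$ be a point of density one of $E$ with $\psi_r(x)<1$. For $y\in B_r(x)$ we have $\theta_r(y)\le2^N\theta_{2r}(x)<1/3$, so $B_r(x)\subset Z_r$. In particular $\theta_s(x)=1/2$ for some $s<r$, and the relative isoperimetric inequality gives $s^{N-1}\le C|D\chi_E|(B_s(x))$. By Vitali's lemma, all such points are covered by balls $B_{5s_i}(x_i)$, where the balls $B_{s_i}(x_i)\subset Z_r$ are disjoint. Hence $\sum s_i^{N-1}\le C|D\chi_E|(Z_r)$, and it suffices to take $r$ small.
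\end{proof}

\section{Estimates for $p$--Laplacian type problems}

Let $1<p<2$, $\gamma>0$, $0\le f\in L^1(\Omega)$ and $\beta=(\gamma+p-1)/p$.

\begin{Definition}\label{defp}
A solution of \eqref{Pp} is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ which is locally bounded below by positive constants, solves the equation in $\mathcal D'(\Omega)$, and satisfies $u^{\max\{1,\beta\}}\in W_0^{1,p}(\Omega)$.
\end{Definition}

For $f\not\equiv0$, such a solution exists if $\gamma\le1$ and $f\in L^N(\Omega)$ \cite[Theorem 3.3]{DGS}, and if $\gamma\ge1$ and $f\in L^1(\Omega)$ \cite{DC,CST}. By mollification, bounded $W^{1,p}$ functions with compact support are admissible test functions.

If $\gamma=1$, every $v\in W_0^{1,p}(\Omega)$ is admissible. Indeed, for $v\ge0$ one tests as in \cite{DGS} with $\min\{v,\varphi_n\}$, where $0\le\varphi_n\in C_0^\infty(\Omega)$ tend to $v$, and applies the theorems of Fatou and Lebesgue. In this case the solution is unique and $\int|\nabla u|^p=\int f$.

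The following estimates are of a standard kind; \eqref{picone} is an instance of Picone's inequality \cite{AH}.

\begin{Lemma}
If $u$ solves \eqref{Pp}, then $w=u^\beta\in W_0^{1,p}(\Omega)$ and, for all $\varphi\in C_0^\infty(\Omega)$,
\begin{gather}
\int_\Omega|\nabla w|^p\le\frac{\beta^p}\gamma\int_\Omega f\,,\label{energy}\\
\int_\Omega\frac f{w^p}|\varphi|^p=\int_\Omega\frac f{u^\gamma}\,u^{1-p}|\varphi|^p\le\int_\Omega|\nabla\varphi|^p\,,\label{picone}\\
\|\varphi\nabla\log u\|_p\le p'\|\nabla\varphi\|_p\,.\label{log}
\end{gather}
\end{Lemma}

\begin{proof}
For $0<\delta<k$, the function $v=(T_k(u)^\gamma-\delta^\gamma)^+$ belongs to $W_0^{1,p}(\Omega)$, and $|\nabla u|\in L^p(\{u>\delta\})$. We test with $\min\{v,\varphi_n\}$ as above. These functions do not exceed $u^\gamma$, and their gradients vanish a.e. in $\{u\le\delta\}$. In the limit,
\[
\gamma\int_{\{\delta<u<k\}}u^{\gamma-1}|\nabla u|^p\le\int_\Omega f\,.
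\]
So $(T_k(u)^\beta-\delta^\beta)^+\in W_0^{1,p}(\Omega)$ satisfies the bound \eqref{energy}, and we let $\delta\to0$, $k\to\infty$.

Next put $X=\|\varphi\nabla\log u\|_p$ and test with $u^{1-p}|\varphi|^p$. This gives
\[
\int_\Omega\frac f{w^p}|\varphi|^p+(p-1)X^p\le pX^{p-1}\|\nabla\varphi\|_p\le(p-1)X^p+\|\nabla\varphi\|_p^p\,,
\]
which contains \eqref{picone} and \eqref{log}.
\end{proof}

\section{Main result}

For all $f\ge0$ we adopt the requirements which \cite{DGS,LOPS} impose when $f>0$.

\begin{Definition}\label{def}
A function $u:\Omega\to[0,\infty)$ is a \emph{solution} of \eqref{P} if $T_k(u)\in BV(\Omega)$ for all $k>0$, $h(u)f\in L^1(\Omega)$, and there is $\z\in\DM(\Omega)$ with $\|\z\|_\infty\le1$ such that, for all $k>0$,
\begin{enumerate}[$(a)$]
\item $-\Div\z=h(u)f$ in $\mathcal D'(\Omega)$;
\item $(\z,DT_k(u))=|DT_k(u)|$ as measures in $\Omega$;
\item $T_k(u)(1+[\z,\nu])=0$ $\HH^{N-1}$--a.e. on $\partial\Omega$.
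\end{enumerate}
\end{Definition}

Note that a solution is positive a.e. in $\{f>0\}$.

\begin{Proposition}\label{level}
A function $u:\Omega\to[0,\infty)$ is a solution if and only if $g=h(u)f$ belongs to $\K$ and $\{u>t\}$ is $g$--tight for a.e. $t>0$. In that case:
\begin{enumerate}[\rm(i)]
\item all the sets $\{u>t\}$, $t\ge0$, and $\{u\ge t\}$, $t>0$, are $g$--tight;
\item $\|T_k(u)\|_{BV}\le kP(\Omega)$;
\item every $\z$ with $\|\z\|_\infty\le1$ which satisfies $(a)$ also satisfies $(b)$ and $(c)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{K}, $g\in\K$ means that $g\in L^1(\Omega)$ and $(a)$ holds for some $\z$ with $\|\z\|_\infty\le1$. By the coarea formula, almost all level sets are then tight if and only if $\|T_k(u)\|_{BV}=\int gT_k(u)$ for all $k$. This is the case of equality in \eqref{green}, for any such $\z$. The equivalence and (iii) follow. So does (ii), because $\int g\le P(\Omega)$. Lemma \ref{tight} gives (i).
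\end{proof}

We call $f$ \emph{quasi--integrable} if for every $\delta>0$ there is $A\subset\Omega$ such that
\[
P(A)<\delta\qquad\hbox{and}\qquad f\in L^1(\Omega\setminus A)\,.
\]
An analogous notion for the Newtonian capacity appears in \cite{OP}. We also set
\[
m=\inf_{s>0}h(s)\,,\qquad\Lambda=\sup\Big\{\frac1{P(E)}\int_Ef\ :\ E\subset\Omega,\ 0<P(E)<\infty\Big\}\in(0,\infty]\,.
\]

\begin{Theorem}\label{main}
Problem \eqref{P} has a solution if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $m=0$ and $f$ is quasi--integrable;
\item $m>0$ and $m\Lambda<1$;
\item $m>0$, $m\Lambda=1$, and either the infimum $m$ is attained or the supremum $\Lambda$ is not.
\end{enumerate}
In particular, for $h(s)=s^{-\gamma}$ with any $\gamma>0$, a solution exists if and only if $f$ is quasi--integrable.
\end{Theorem}

The proof uses part (i) of the next theorem, which we therefore prove first.

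\begin{Theorem}\label{limit}
Let $h(s)=s^{-\gamma}$, $\gamma>0$, and $f\in L^1(\Omega)$. Let $u_p$ solve \eqref{Pp} with a datum $f_p$, where $0\le f_p\le f$ and $f_p\to f$ a.e. as $p\to1$. Every sequence $p\to1$ has a subsequence along which
\[
u_p\to u\ \hbox{ a.e.},\qquad|\nabla u_p|^{p-2}\nabla u_p\rightharpoonup\z\ \hbox{ in }L^s_{\rm loc}(\Omega;\R^N)\ \hbox{ for all }s<\infty\,.
\]
Moreover:
\begin{enumerate}[\rm(i)]
\item $u$ is a solution of \eqref{P}, and $\|u^\gamma\|_{BV}=\int_\Omega f$;
\item if $\|f_p\|_q^{p-1}$ is bounded for some $q>1$, then $f_p/u_p^\gamma\to f/u^\gamma$ in $L^1_{\rm loc}(\Omega)$, and Definition \ref{def} holds with this field $\z$.
\end{enumerate}
\end{Theorem}

The assumption in (ii) holds if $f_p=f\in L^q(\Omega)$. It also holds for every $f\in L^1(\Omega)$ if $f_p=T_{1/(p-1)}(f)$.

\begin{proof}
Write $w_p=u_p^\beta$, $g_p=f_p/u_p^\gamma$, $\z_p=|\nabla u_p|^{p-2}\nabla u_p$ and $\eps=p-1$. Note that $\beta\to\gamma$.

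\step{Step 1. The limit is a solution.}
By \eqref{energy} and H\"older's inequality, $\limsup\|w_p\|_{BV}\le\int f$. Along a subsequence, $w_p\to v$ in $L^1(\Omega)$ and a.e., with $\|v\|_{BV}\le\int f$. Thus $u_p\to u=v^{1/\gamma}$ a.e. Fatou's lemma in \eqref{picone} shows that $g=f/v\in\K$. In particular $v>0$ a.e. in $\{f>0\}$, and so
\[
\int_\Omega f=\int_\Omega gv=\int_0^\infty\Big(\int_{\{v>t\}}g\Big)dt\le\int_0^\infty P(\{v>t\})\,dt=\|v\|_{BV}\le\int_\Omega f\,.
\]
Hence almost all level sets of $v$, and of $u$, are $g$--tight. Proposition \ref{level} gives (i).

\step{Step 2. The limit field.}
Let $\omega\subset\!\subset\Omega$ and $1<s<\infty$. Since $|\z_p|=w_p^{\eps/\beta}|\nabla\log u_p|^\eps$, H\"older's inequality and \eqref{log} give, for $p$ close to $1$,
\[
\|\z_p\|_{L^s(\omega)}\le\|w_p\|_1^{\eps/\beta}\,(C_\omega p')^\eps\,|\omega|^{\frac1s-\frac\eps\beta-\frac\eps p}\,.
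\]
The upper limit of the right hand side is at most $|\omega|^{1/s}$. A diagonal argument yields the weak limit $\z$, and letting $s\to\infty$ shows that $\|\z\|_\infty\le1$. The functions $g_p$ converge in $\mathcal D'(\Omega)$ to $\sigma=-\Div\z$, which is therefore a finite nonnegative measure. As $g_p\to g$ a.e., Fatou's lemma gives $\sigma\ge g\,dx$.

From now on we assume that $\|f_p\|_q\le C_0^{1/\eps}$.

\step{Step 3. The singular term does not concentrate on thin sets.}
Fix a compact $\omega\subset\Omega$ and $\eta\in(0,1)$. We claim that, if $\delta$ is small enough, every $\delta$--thin set $U$ satisfies
\begin{equation}\label{thin}
\limsup_{p\to1}\int_{U\cap\omega}g_p\le C_\omega\,\eta\,,
\end{equation}
where $C_\omega$ does not depend on $\eta$. Choose $M\ge1$ with $\eta^{-\gamma}M^{1-q}C_0^q<1$, and put $M_1=M\eta^{-\gamma}$. We split $U\cap\omega$ into four parts.

The part where $u_p^\eps\le\eta$ contributes at most $C_\omega\eta$, by \eqref{picone} with $\varphi=1$ on $\omega$.

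The part where $u_p>1$ contributes at most $\int_Uf$. This is less than $\eta$ for small $\delta$, since $|U|\le C\delta^2$.

The part where $u_p^\eps>\eta$ and $f_p>M^{1/\eps}$ contributes at most
\[
\eta^{-\gamma/\eps}M^{(1-q)/\eps}\|f_p\|_q^q\le\big(\eta^{-\gamma}M^{1-q}C_0^q\big)^{1/\eps}\to0\,.
\]

On the remaining part $R_p$ we have $u_p\le1$ and $g_p\le M_1^{1/\eps}$. Assume $3\delta<\dist(\omega,\partial\Omega)$, and let $B$ be a ball of radius $s\le\delta$ which meets $\omega$. We use the pointwise bound, and also \eqref{picone} with a cut--off function supported in the doubled ball. This gives
\[
\int_{B\cap R_p}g_p\le C_N\,s^{N-1}\min\big\{M_1^{1/\eps}s,\ s^{-\eps}\big\}\le C_NM_1\,s^{N-1}\,,
\]
where the last inequality follows by distinguishing whether $s\le M_1^{-1/\eps}$ or not. Summing over the balls of $U$, we see that $R_p$ contributes at most $C_NM_1\delta$. Since $M_1$ does not depend on $\delta$ or $p$, \eqref{thin} follows.

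\step{Step 4. Identification of $\Div\z$.}
The set $E=\{u>0\}$ is $g$--tight and contains $\{f>0\}$. So $P(E)=\int_\Omega g$, and every $g_p$ vanishes outside $E$. Let $\varphi\in C_0^\infty(\Omega)$, $0\le\varphi\le1$, have support $\omega$. Given $\eta$, take $\delta\le\eta$ as in Step 3, and $\psi$, $U$ as in Lemma \ref{cover}. Then
\[
\int_\Omega\varphi g_p\le\int_\Omega\varphi\psi g_p+\int_{U\cap\omega}g_p\,.
\]
Letting $p\to1$ and using \eqref{thin} and \eqref{green}, we obtain
\[
\int_\Omega\varphi\,d\sigma\le\int_\Omega\psi\,d\sigma+C_\omega\eta\le P(E)+\eta+C_\omega\eta\,.
\]
We let $\eta\to0$ and then $\varphi\uparrow1$, and find $\sigma(\Omega)\le\int g$. Therefore $\sigma=g\,dx$, and Proposition \ref{level}(iii) applies to $\z$. Finally, $g_p\to g$ a.e. and $\int\varphi g_p\to\int\varphi g$, so $\varphi g_p\to\varphi g$ in $L^1(\Omega)$ by Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
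We prove necessity first, then solve the problem for $h(s)=1/s$, and finally change the unknown.

\step{Step 1. Necessity.}
Let $u$ be a solution and $g=h(u)f$. The sets $A_k=\{u>k\}$ satisfy $P(A_k)=\int_{A_k}g\to0$, and $f\le g/\min_{(0,k]}h$ outside $A_k$. So $f$ is quasi--integrable. If $m>0$, then $mf\le g\in\K$ gives $m\Lambda\le1$. If $m\Lambda=1$, $h>m$ everywhere, and $\Lambda$ is attained at $E$, then $\int_Eg>m\int_Ef=P(E)$, which is impossible.

\step{Step 2. Existence for $h(s)=1/s$ and quasi--integrable $f$.}
By Theorem \ref{limit}(i), there is a solution $v_n$ with datum $f_n=T_n(f)$. By Proposition \ref{level}(ii), a subsequence converges a.e. to some $v:\Omega\to[0,\infty]$. Then $g_n=f_n/v_n\to g=f/v$ a.e., where $g=0$ on $\{v=\infty\}$. Hence $g\in\K$. If $f\in L^1(\Omega\setminus A)$ and $t>0$, then
\[
P(\{v_n>t\})=\int_{\{v_n>t\}}g_n\le P(A)+\int_{\{v_n>t\}\setminus A}g_n\,,
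\]
and the last integrand is dominated by $f/t$. Whenever $|\{v=t\}|=0$, we deduce that
\[
P(\{v>t\})\le P(A)+\int_{\{v>t\}}g\,.
\]
Since $P(A)$ is arbitrarily small, $\{v>t\}$ is $g$--tight. By Lemma \ref{tight}, so is $\{v=\infty\}$. This set therefore has zero perimeter, and is negligible. By Proposition \ref{level}, $v$ is a solution.

\step{Step 3. An upper bound.}
Assume $\Lambda<\infty$. Then $f\in L^1(\Omega)$, so Step 2 applies. If $E$ is either $\{v\ge\Lambda\}$ or $\{v>\Lambda\}$, then
\[
P(E)=\int_E\frac fv\le\frac1\Lambda\int_Ef\le P(E)\,.
\]
For the second set, equality forces $f=0$ a.e. in $E$, and so $P(E)=0$. Hence $v\le\Lambda$ a.e. The first set is negligible or attains the supremum. Hence $v<\Lambda$ a.e. if $\Lambda$ is not attained.

\step{Step 4. General $h$.}
The range of $h$ is $[m,\infty)$ if $m$ is attained, and $(m,\infty)$ otherwise. By Steps 2 and 3, in each of the cases (i)--(iii) the function $v$ exists, and $1/v$ lies in the range of $h$ a.e. in $\{v>0\}$. For $1/s$ in that range put
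\[
\Phi(s)=\min\{t>0:h(t)=1/s\}\,,
\]
and put $\Phi(0)=0$. Since $h(0^+)=\infty$, the intermediate value theorem shows that $\Phi$ is increasing. Let $u=\Phi(v)$. Then $h(u)f=f/v=g$. Each nonempty set $\{u>t\}$, $t>0$, has the form $\{v>s\}$ with $s\ge0$ or $\{v\ge s\}$ with $s>0$. By Proposition \ref{level}, $u$ solves \eqref{P}.
\end{proof}

\begin{Remark}
Let $h(s)=s^{-\gamma}$. By Proposition \ref{level}, $u$ is a solution if and only if $u^\gamma$ is a solution for $\gamma=1$. Step 3 and the inequality $f\le\|u\|_\infty^\gamma g$ show that $\|u\|_\infty^\gamma=\Lambda$. For $f\in L^N(\Omega)$, the isoperimetric inequality gives $\Lambda<\infty$, so $u\in BV(\Omega)\cap L^\infty(\Omega)$. Since $\{u>0\}$ is tight, $\chi_{\{u>0\}}\in BV(\Omega)$ and $(\z,D\chi_{\{u>0\}})=|D\chi_{\{u>0\}}|$. Thus our solutions satisfy all the conditions of \cite[Definition 4.1]{DGS}.
\end{Remark}

\begin{Remark}
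Let $S$ be compact with $\HH^{N-1}(S)=0$. If $f$ is integrable outside each neighbourhood of $S$, then $f$ is quasi--integrable, however fast it grows near $S$. On the other hand, $1/|x_1|$ is not quasi--integrable if $\Omega$ meets $\{x_1=0\}$. Indeed, a set of small perimeter has negligible intersection with most lines parallel to the $x_1$--axis.
\end{Remark}

\section{Uniqueness and the case of continuous $f$}

In this section $h$ is strictly decreasing.

\begin{Theorem}\label{uniq1}
Any two solutions $u_1,u_2$ of \eqref{P} coincide a.e. in $\{f>0\}$. Moreover, $\min\{u_1,u_2\}$ and $\max\{u_1,u_2\}$ are solutions.
\end{Theorem}

\begin{proof}
Let $g_i=h(u_i)f$, $t>0$ and $E_i=\{u_i>t\}$. By Proposition \ref{level} and \eqref{sub},
\[
\int_{E_1\setminus E_2}g_2\le P(E_1\cup E_2)-P(E_2)\le P(E_1)-P(E_1\cap E_2)\le\int_{E_1\setminus E_2}g_1\,.
\]
On $E_1\setminus E_2$ we have $g_1<g_2$ wherever $f>0$. So $f=0$ a.e. in $E_1\setminus E_2$. Taking all rational $t$ and exchanging the indices proves the first assertion. In particular $g_1=g_2$, and the second follows from Lemma \ref{tight}.
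\end{proof}

In the spirit of Sternberg, Williams and Ziemer \cite{SWZ}, we call $\Omega$ \emph{mean convex} if there is $r_0>0$ such that $P(\Omega)\le P(\Omega\cup F)$ whenever $F$ lies in a ball of radius $r_0$. Convex domains have this property. So do $C^2$ domains with nonnegative mean curvature: write $\partial\Omega$ locally as a graph, extend the normal by vertical translation, and apply the divergence theorem.

We use the following regularity theorem \cite[Theorems 21.8, 21.11 and 28.1]{Ma}. Let $E$ be bounded, and let $P(E)\le P(F)+C|E\triangle F|$ whenever $E\triangle F$ lies in a ball of radius $r_0$. Let $M$ be the support of $D\chi_E$. Then $\HH^{N-1}(M\cap B_r(x))\le C'r^{N-1}$ for all balls. Moreover, outside a compact $\HH^{N-2}$--negligible set, $M$ is a $C^1$ hypersurface with $E$ locally on one side of it.

\begin{Theorem}\label{uniq2}
If $\Omega$ is mean convex and $f\in C(\Omega)\cap L^\infty(\Omega)$, then \eqref{P} has at most one solution.
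\end{Theorem}

\begin{proof}
By Theorem \ref{uniq1}, it suffices to consider solutions $u_1\le u_2$; they have the same right hand side $g$. Fix $t>0$, and put $\lambda=h(t)$ and $E_i=\{u_i>t\}$. Then $E_1\subset E_2$ and $f=0$ a.e. in $E_2\setminus E_1$. By tightness, $P(E_1)=P(E_2)$. We must show that $E_1=E_2$.

\step{Step 1. Regularity of the level sets.}
We have $g\le\lambda f$ in $E_i$ and $g\ge\lambda f$ in $\Omega\setminus E_i$. So, for $F\subset\Omega$,
\begin{equation}\label{min}
P(F)-\lambda\int_Ff\ge\int_F(g-\lambda f)\ge\int_{E_i}(g-\lambda f)=P(E_i)-\lambda\int_{E_i}f\,.
\end{equation}
If $F\subset\R^N$ and $F\triangle E_i$ lies in a ball of radius $r_0$, mean convexity and \eqref{sub} give $P(F\cap\Omega)\le P(F)$. Hence \eqref{min} holds for such $F$ too, and the regularity theorem applies. Let $M_i$ be the support of $D\chi_{E_i}$, and let $S$ be the union of the two singular sets.

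Near a point of $M_i\setminus S$, the set $E_i$ is the subgraph of a $C^1$ function $\phi_i$. Upward and downward variations in \eqref{min} show that
\[
H_i=-\Div\frac{\nabla\phi_i}{\sqrt{1+|\nabla\phi_i|^2}}\qquad\hbox{satisfies}\qquad0\le H_i\le\lambda\|f\|_\infty\,.
\]
By difference quotients, $\phi_i\in W^{2,2}_{\rm loc}$.

\step{Step 2. The hypersurface $\Sigma=M_1\setminus(M_2\cup S)$ is minimal.}
A small ball $B$ centred on $\Sigma$ misses $M_2$ and meets $E_2$ in positive measure. So $|B\setminus E_2|=0$. Consequently $B\subset\Omega$ and $f=0$ a.e. in $B\setminus E_1$. By continuity, $f=0$ on $M_1\cap B$. The first variation in \eqref{min} now gives $H_1=\lambda f=0$ there.

\step{Step 3. $\Sigma$ is closed in $\R^N\setminus S$.}
Let $x\in(M_1\cap M_2)\setminus S$. Since $E_1\subset E_2$, the outer normals agree at $x$. Near $x$ the two sets are thus subgraphs of functions $\phi_1\le\phi_2$. We have $H_1=H_2$ a.e. in $\{\phi_1=\phi_2\}$, because $\phi_i\in W^{2,2}_{\rm loc}$. In $\{\phi_1<\phi_2\}$ we have $H_1=0\le H_2$, by Step 2. Hence $w=\phi_2-\phi_1\ge0$ satisfies
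\[
-\Div(a\nabla w)=H_2-H_1\ge0
\]
for a bounded, uniformly elliptic matrix $a$. As $w$ vanishes at a point, the weak Harnack inequality \cite[Theorem 8.18]{GT} shows that it vanishes nearby. Thus $x\notin\overline\Sigma$.

\step{Step 4. Conclusion.}
Given $\delta>0$, cover $S$ by finitely many balls with $\sum r_j^{N-2}<\delta$ (none are needed if $N=2$). Take a smooth function $0\le\zeta\le1$ which vanishes on these balls, equals $1$ outside the doubled balls, and satisfies $\int_\Sigma|\nabla\zeta|\,d\HH^{N-1}\le C\delta$. By Step 3, $\zeta$ has compact support in $\Sigma$. By Step 2,
\[
0=\int_\Sigma\Div_\Sigma(\zeta x)\,d\HH^{N-1}\ge(N-1)\int_\Sigma\zeta\,d\HH^{N-1}-C\delta\,.
\]
Letting $\delta\to0$, we get $\HH^{N-1}(\Sigma)=0$. Thus $M_1\subset M_2$ up to an $\HH^{N-1}$--negligible set, and the normals agree on $M_1$. Since $P(E_1)=P(E_2)$, it follows that $D\chi_{E_1}=D\chi_{E_2}$. Hence $E_1=E_2$.
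\end{proof}

Together with Theorem \ref{limit}, these results give convergence without passing to subsequences.

\begin{Corollary}\label{whole}
In the setting of Theorem \ref{limit}, the whole family $(u_p)$ converges in measure on $\{f>0\}$. Under the assumption in part {\rm(ii)}, the whole family $(f_p/u_p^\gamma)$ converges in $L^1_{\rm loc}(\Omega)$. If $\Omega$ is mean convex and $f\in C(\Omega)\cap L^\infty(\Omega)$, then $(u_p)$ converges in measure on $\Omega$.
\end{Corollary}

\section{Examples and counterexamples}

Throughout this section $h(s)=1/s$, and $u_p$ is the solution of \eqref{Pp} with $\gamma=1$ and datum $f$.

\subsection{Nonuniqueness outside $\{f>0\}$}
Let $A\subset\R^2$ be the union of the closed unit discs centred at $(\pm\pi/2,0)$, and let $\widehat A$ be its convex hull. This configuration is known from the total variation flow \cite{BCN}. We have $P(A)=P(\widehat A)=4\pi$, and
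\begin{equation}\label{4pi}
P(E)\ge4\pi\qquad\hbox{for every bounded }E\supset A\,.
\end{equation}
To see this, approximate $E$ by smooth sets containing slightly smaller discs. Then recall that each connected component has at least the perimeter of its convex hull.

\begin{Example}[A discontinuous datum in a disc]
Let $\Omega=B_5$ and $f=2\chi_A$. The isoperimetric inequality in each disc, \eqref{sub} and \eqref{4pi} give $\int_Ef\le P(E\cap A)\le P(E)$ for $E\subset\Omega$. So $f\in\K$, and both $A$ and $\widehat A$ are $f$--tight. Hence $\chi_A$ and $\chi_{\widehat A}$ are solutions.
\end{Example}

\begin{Example}[A Lipschitz datum in a smooth domain]
Let $\Omega=B_5\setminus A$, $f=\dist(\cdot,\widehat A)$ and $G=B_5\setminus\widehat A$. The field
\[
X=(|x|-4)^+\frac x{|x|}-(1-f^2)^+\nabla f
\]
is Lipschitz on $\overline G$ and equals the outer normal on $\partial G$. It satisfies $|X|\le1$ and, since $f$ is convex, $\Div X\le2f$. Let $u$ be a solution, $g=f/u$, $t>0$ and $E=\{u>t\}$. Then
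\[
\frac1t\int_{G\setminus E}f\le\int_{G\setminus E}g\le P(G\cup E)-P(E)\le P(G)-P(G\cap E)\le\int_{G\setminus E}\Div X\le2\int_{G\setminus E}f\,.
\]
So $u\ge1/2$ a.e. in $G$. For $t<1/2$ we have $A\subset B_5\setminus E\subset\widehat A$, and \eqref{4pi} gives
\[
\int_Gg=P(E)\ge14\pi=P(G)=P(\Omega)\,.
\]
Thus $G$ and $\Omega$ are $g$--tight. It follows that $u\chi_G$ and $\max\{u,1/2\}$ are two different solutions.
\end{Example}

\subsection{Concentration for integrable data}

\begin{Theorem}\label{defect}
In every $\Omega$ there is $0\le f\in L^1(\Omega)$ such that no limit pair $(u,\z)$ in Theorem \ref{limit}, with $f_p=f$ and $\gamma=1$, satisfies $-\Div\z=f/u$.
\end{Theorem}

\begin{proof}
Fix a closed cube $Q\subset\Omega$ and $\delta>0$. Given $j\ge1$, divide $Q$ into $n^N$ equal cubes and define $r$ by $n^Nr^{N-1}=2^{-j}\delta$. Note that $nr\to0$ as $n\to\infty$. Let $a$ be the uniform probability density on the union of the inscribed balls. Let $b_j$ be the one on the union of the concentric balls of radius $r$.

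We can write $b_j-a=\Div F$, where $F$ is radial in each inscribed ball and zero elsewhere. At distance $\varrho$ from the centre, $|F|\le Cn^{-N}\max\{r,\varrho\}^{1-N}$. For $s=j^2+2$, this gives
\[
\int|F|^s\le C_s\,(2^{-j}\delta)^{-s}(nr)^N\,.
\]
We fix $n$ so large that $\|F\|_s\le1$. Since $a\le C_N/|Q|$, Poincar\'e's inequality yields
\begin{equation}\label{bj}
\int_\Omega b_jv\le C_1\|\nabla v\|_p\qquad\hbox{if }v\in W_0^{1,p}(\Omega)\hbox{ and }p'\le j^2\,,
\end{equation}
where $C_1$ depends only on $Q$ and $\Omega$.

Set $f=\sum_j2^{-j}b_j$. Every solution $u$ satisfies $\int f/u\le P(\{f>0\})\le C_N\delta$. We choose $\delta$ so that $C_N\delta<1/C_1$.

Let $m_p=\int f/u_p$, and take $\varphi\in C_0^\infty(\Omega)$ equal to $1$ on $Q$. Along the subsequence, $m_p\to\int\z\cdot\nabla\varphi$. Let $j=\lceil\sqrt{p'}\,\rceil$ and $\tau=4^{-j}$, so that $\tau^{p-1}\to1$. Testing with $v=T_\tau(u_p)/\tau$ gives $\tau^{p-1}\int|\nabla v|^p\le m_p$. By \eqref{bj},
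\[
1=\int_\Omega b_j\le\int_{\{u_p<\tau\}}b_j+\int_\Omega b_jv\le2^j\tau\,m_p+C_1(\tau^{1-p}m_p)^{1/p}\,.
\]
In the limit, $\int\z\cdot\nabla\varphi\ge1/C_1>\int\varphi f/u$.
\end{proof}

\subsection{Nonconvergence as $p\to1$}

\begin{Theorem}\label{nonconv}
There are a convex body $H\subset B_3\subset\R^2$ and a compact set $A\subset\Omega=B_3\setminus H$ such that, for $f=\chi_A$, the family $(u_p)$ does not converge in measure as $p\to1$.
\end{Theorem}

We set $\eps=p-1$ and $L=\log(1/\eps)$. We shall arrange that two competing level sets have the same perimeter, so that a term of order $\eps L$ decides between them. In that term, curved boundary costs twice as much as straight boundary.

A planar convex body $K$ is called \emph{elementary} if $\partial K$ consists of finitely many segments and circular arcs. We denote by $\kappa(K)$ the total length of the arcs, and by $\ell(\Gamma)$ the length of a curve $\Gamma$.

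\begin{Lemma}\label{plane}
Let $K\subset B_3$ be elementary.
\begin{enumerate}[\rm(i)]
\item There is a Lipschitz function $0\le\psi_K\le1$, equal to $1$ on $K$ and supported within distance $O(\sqrt\eps)$ of $K$, such that
\[
\int|\nabla\psi_K|^p\le P(K)+\tfrac12\eps L\big(P(K)+\kappa(K)\big)+O(\eps)\,.
\]
\item Let $\Gamma\subset B_3$ be a simple closed polygon bounding the closed region $G$, with $K\subset\co\Gamma$. Then $e=\ell(\Gamma)-P(K)\ge0$, and $\Gamma\cup(G\triangle K)$ lies within distance $4\sqrt e$ of $\partial K$.
\item Assume also that $K\subset G$, that the arcs of $\partial K$ have radii at most $R$, and that $0<w\le1$. Then the part of $\Gamma$ within distance $w$ of $\partial K$ has length at least $\kappa(K)-(R+1)e/w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The exterior of $K$ splits into half--strips over the segments, and sectors over the arcs and vertices. On the sectors, put $\psi_K=(1-\dist(\cdot,K)/\eps)^+$. They contribute
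\[
\eps^{-p}\big(\kappa(K)\eps+\pi\eps^2\big)=\kappa(K)(1+\eps L)+O(\eps)\,.
\]
On a half--strip $\{0<s<l,\ y>0\}$, put $\psi_K=(1-y/w(s))^+$, where $w(s)=\eps+\sqrt\eps\min\{s,l-s\}$. There $|\nabla\psi_K|\le\sqrt{1+\eps}/w$. So the half--strip contributes at most
\[
(1+\eps)\int_0^lw(s)^{-\eps}ds\le l\,(1+\tfrac12\eps L)+O(\eps)\,.
\]

(ii) We have $\ell(\Gamma)\ge P(\co\Gamma)\ge P(K)$. Let $x\in G$ have distance $d>0$ from $K$. On the unit circle, the function $\xi\mapsto x\cdot\xi-\max_{y\in K}y\cdot\xi$ is $6$--Lipschitz and takes the value $d$. So the support function of $\co\Gamma$ exceeds that of $K$ by at least $d/2$ on an arc of length $d/6$. Cauchy's formula gives $e\ge d^2/12$.

Now let $x\in K$ have distance $d>0$ from $\partial K$, and suppose that $x$ is not interior to $G$. Then $x$ lies in the closure of a component of $\co\Gamma\setminus G$. This component is bounded by a subarc $\alpha$ of $\Gamma$ and a segment $[y_1,y_2]\subset\partial\co\Gamma$. Since $x\in\co\alpha$,
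\[
\ell(\alpha)\ge|x-y_1|+|x-y_2|\ge\sqrt{|y_1-y_2|^2+4d^2}\,.
\]
Replacing $\alpha$ by the segment does not change $\co\Gamma$. Hence $e\ge\ell(\alpha)-|y_1-y_2|\ge\sqrt{36+4d^2}-6\ge d^2/4$.

(iii) The projection onto $K$ is $1$--Lipschitz and maps $\Gamma$ onto $\partial K$. The part of $\Gamma$ projected into the open arcs has length at least $\kappa(K)$. Let $\Gamma'$ be the portion of this part at distance greater than $w$ from $K$. On $\Gamma'$ the projection multiplies lengths by at most $R/(R+w)$. Thus $e\ge\frac w{R+w}\ell(\Gamma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconv}]
Let $\rho=10^{-4}$. Let $K_1,K_2$ be the closed $\rho$--neighbourhoods of the two segments $[-1,1]\times\{\pm(1-\pi\rho)\}$. Put $A=K_1\cup K_2$ and $\widehat A=\co A$. Let $\mathcal X$ be the space of convex bodies $H$ with $0$ in the interior and $P(H)=6\pi\rho$, endowed with the Hausdorff distance. For $H\in\mathcal X$,
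\[
P(A)=P(\widehat A)+P(H)=P_0:=8+4\pi\rho\,,\qquad\kappa(K_i)=\kappa(\widehat A)=2\pi\rho\,.
\]
With $\Omega=B_3\setminus H$, $f=\chi_A$ and $b=\rho/6$, define
\[
v_p=T_b(u_p)/b\,,\qquad I_p(H)=\int_\Omega v_p\,.
\]
We shall find $H$ such that $I_p(H)$ has no limit. In Steps 1--4, $H$ is a fixed elementary body and $\eps$ is small.

\step{Step 1. A barrier.}
Let $K_i^\eps$ and $\widehat A^\eps$ be the sets obtained from the same segments with radius $\rho(1-\eps)$. In a disc $B_\rho(x_0)\subset A$, the function $\underline u=\frac\rho3\big(1-(|x-x_0|/\rho)^{p'}\big)$ satisfies
\[
-\Delta_p\underline u=\frac2\rho\Big(\frac{p'}3\Big)^\eps\le\frac3\rho\le\frac1{\underline u}\,.
\]
Testing with $(\underline u-u_p)^+$ in that disc gives $u_p\ge\underline u$. Since $(1-\eps)^{p'}<1/2$, it follows that $v_p=1$ in a neighbourhood of $K_1^\eps\cup K_2^\eps$.

\step{Step 2. Upper bound for the energy.}
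If $\psi\in W_0^{1,p}(\Omega)$ equals $1$ on $A$, then
\[
b^\eps\int_\Omega|\nabla v_p|^p=\int_A\frac{v_p}{u_p}\le\int_A\frac\psi{u_p}\le\|\nabla u_p\|_p^{\eps}\,\|\nabla\psi\|_p\le\|\nabla\psi\|_p\,,
\]
because $\|\nabla u_p\|_p^p=|A|<1$. We take $\psi=\psi_{K_1}+\psi_{K_2}$ and $\psi=\psi_{\widehat A}-\psi_H$. By Lemma \ref{plane}(i),
\begin{equation}\label{upper}
\int_\Omega|\nabla v_p|^p\le P_0+\eps L\Big(\frac{P_0}2+c_H\Big)+O(\eps)\,,\qquad c_H=\min\Big\{2\pi\rho,\ \pi\rho+\frac{\kappa(H)}2\Big\}\,.
\end{equation}
Choose a continuous piecewise affine function $0\le v\le1$, compactly supported in $\Omega$ and equal to $1$ on $K_1^\eps\cup K_2^\eps$, with $\|v-v_p\|_{W^{1,p}}\le\eps$. It satisfies \eqref{upper} too. For a.e. $t\in(0,1)$, the boundary of $E_t=\{v>t\}$ is a finite disjoint union of simple closed polygons.

\step{Step 3. The level sets.}
Call such a level \emph{good} if $P(E_t)\le P_0+\eps L^2$. A good level is of \emph{type} 1 if $K_1^\eps$ and $K_2^\eps$ lie in different components of $E_t$, and of \emph{type} 2 otherwise.

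For type 1, let $\Gamma_1,\Gamma_2$ be the outer boundaries of the two components. We compare them with $K_1^\eps$ and $K_2^\eps$.

For type 2, let $\Gamma_1$ be the outer boundary of the common component. Then $\widehat A^\eps\subset\co\Gamma_1$ and $\ell(\Gamma_1)-P(\widehat A^\eps)<10^{-2}$. By Lemma \ref{plane}(ii), $\Gamma_1$ encloses $B_{1/2}\supset H$. Since $H$ misses $\overline{E_t}$, another boundary polygon $\Gamma_2$ encloses $H$. We compare $\Gamma_1,\Gamma_2$ with $\widehat A^\eps$ and $H$.

In both cases, the perimeters of the two convex bodies add up to $P_0-O(\eps)$. Hence
\[
P(E_t)\ge\ell(\Gamma_1)+\ell(\Gamma_2)\ge P_0-O(\eps)\,.
\]
Moreover, both excesses $e$, and the total length of the other polygons, are $O(\eps L^2)$. By Lemma \ref{plane}(ii) and the isoperimetric inequality, uniformly in $t$,
\begin{equation}\label{area}
|E_t|=|A|+o(1)\ \hbox{ for type 1},\qquad|E_t|=|\widehat A\setminus H|+o(1)\ \hbox{ for type 2}.
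\end{equation}

\step{Step 4. Lower bound for the energy.}
Let $d$ be the distance from $\partial K_1^\eps\cup\partial K_2^\eps\cup\partial\widehat A^\eps\cup\partial H$, and let $w_1=\sqrt\eps L^2$, $w_2=\eps L^3$. Define $\mu=1/w_2$ on $\{d\le w_2\}$, $\mu=1/w_1$ on $\{w_2<d\le w_1\}$, and $\mu=1$ elsewhere. Then $\mu\ge1$ and $\int_\Omega\mu=O(1)$. For $s\ge0$,
\[
s^p\ge s+\eps s\log s\ge s(1+\eps\log\mu)-\eps\mu\,.
\]
We apply this to $s=|\nabla v|$. The coarea formula and \eqref{upper} give
\begin{equation}\label{W}
\int_0^1W(t)\,dt\le c_H+o(1)\,,\quad\hbox{where}\quad W(t)=\frac{P(E_t)-P_0}{\eps L}+\frac1L\int_{\partial E_t}\log\mu\,d\HH^1-\frac{P_0}2\,.
\end{equation}
If $t$ is not good, $W(t)\ge L-P_0/2$. If $t$ is good, then $\Gamma_1\cup\Gamma_2\subset\{d\le w_1\}$ by Lemma \ref{plane}(ii). By Lemma \ref{plane}(iii), the part of $\Gamma_1\cup\Gamma_2$ in $\{d\le w_2\}$ has length at least $4\pi\rho-o(1)$ for type 1, and at least $\kappa(H)-o(1)$ for type 2. Both $\log(1/w_1)$ and $\log(w_1/w_2)$ equal $L/2+o(L)$. So, uniformly in $t$,
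\[
W(t)\ge2\pi\rho-o(1)\ \hbox{ for type 1},\qquad W(t)\ge\tfrac12\kappa(H)-o(1)\ \hbox{ for type 2}.
\]
By \eqref{W}, the levels which are not good have measure $o(1)$, and the measure $\theta$ of the levels of type 2 satisfies
\[
2\pi\rho\,(1-\theta)+\tfrac12\kappa(H)\,\theta\le c_H+o(1)\,.
\]
If $\partial H$ consists of arcs only, then $\kappa(H)=6\pi\rho$ and $c_H=2\pi\rho$, so $\theta\to0$. If $H$ is a polygon, then $\kappa(H)=0$ and $c_H=\pi\rho$, so $\theta\ge\frac12-o(1)$. Now $I_p(H)=\int_0^1|E_t|\,dt+o(1)$, while $|A|<1/2$ and $|\widehat A\setminus H|>3$. From \eqref{area} we obtain
\begin{equation}\label{two}
\limsup_{p\to1}I_p(H)<\tfrac12\ \hbox{ in the first case},\qquad\liminf_{p\to1}I_p(H)>1\ \hbox{ in the second}.
\end{equation}

\step{Step 5. A category argument.}
For fixed $p$, the function $I_p$ is continuous on $\mathcal X$. Indeed, by convexity, $u_p$ is the unique nonnegative minimizer in $W_0^{1,p}(B_3\setminus H)$ of
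\[
J(v)=\frac1p\int|\nabla v|^p-\int_A\log v\,.
\]
If $H_n\to H$, the corresponding minimizers are bounded in $W_0^{1,p}(B_3)$. Any weak limit $\bar u$ vanishes a.e. in $H$, and so belongs to $W_0^{1,p}(B_3\setminus H)$. On the other hand, $u_p$ is a strong limit of nonnegative functions which agree with it on $A$ and vanish near $H$. Each of these is a competitor for $H_n$ when $n$ is large. By lower semicontinuity, $J(\bar u)\le J(u_p)$. Hence $\bar u=u_p$, and continuity follows from Rellich's theorem.

Polygons are dense in $\mathcal X$. So are the bodies bounded by arcs only: replace the edges of a polygon by arcs of large radius, and rescale. By \eqref{two}, for every $n$ the open sets
\[
\bigcup_{1<p<1+1/n}\{I_p<\tfrac12\}\qquad\hbox{and}\qquad\bigcup_{1<p<1+1/n}\{I_p>1\}
\]
are dense. As $\mathcal X$ is locally compact, Baire's theorem provides an $H$ which belongs to all of them. For this $H$, $I_p(H)$ has no limit as $p\to1$.
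\end{proof}

\end{document}
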